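\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vk}{\mathbf k}
\newcommand{\vw}{\mathbf w}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Boundary concentration near high critical exponents]{Boundary concentration near high critical exponents: all codimensions, and geodesics without a gap condition}
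\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a smooth bounded domain. Let $K$ be a closed non-degenerate minimal submanifold of $\pa\Omega$, of dimension $k$, such that the normal curvatures of $\pa\Omega$ in the directions of $K$ have negative sum. Positive solutions of the Dirichlet problem for $\Delta u+u^{\frac{n-k+2}{n-k-2}-\e}=0$ that concentrate on $K$ were known for $n-k\ge7$ and non-resonant $\e$. We construct them in the full range $n-k\ge3$, for all $\e$ outside a set whose measure vanishes to infinite order at the origin. When $K$ is a geodesic we prove that they exist for every small $\e>0$, including the resonant values.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $\Omega$ be a smooth bounded domain in $\R^n$. This paper concerns the Lane--Emden--Fowler problem
\begin{equation}\label{P}
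\Delta u+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega .
\end{equation}
For $p\ge\frac{n+2}{n-2}$ its solvability depends on the domain. Star-shaped domains carry no solution \cite{Po}. Non-trivial homology produces one at the critical exponent \cite{BC}, but need not do so for larger exponents \cite{Pa}. We work just below the critical exponent of a lower dimension:
\begin{equation}\label{exp}
p=p_*-\e,\qquad p_*=\frac{N+2}{N-2},\qquad N=n-k\ge3 .
\end{equation}

For $k=0$, least energy solutions concentrate at a point as $\e\to0$, see \cite{Han,Rey}. For $k=1$, del Pino, Musso and Pacard \cite{dMP} found solutions concentrating on a closed geodesic of $\pa\Omega$. They assume that $n\ge8$ and that $\e$ keeps away from a sequence of resonant values. Deng, Mahmoudi and Musso \cite{DMM} treated minimal submanifolds of any dimension, for $N\ge7$ and along a sequence $\e_j\to0$, and expressed the belief that the result persists in lower codimension. These two papers are the closest to ours. All $N\ge3$ and all small $\e$ were reached by Ackermann, Clapp and Pistoia \cite{ACP} in rotationally invariant domains, where the symmetry reduces the question to concentration at a point. Related problems are studied in \cite{DPV,dMM,DMPi}.

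Let $\nu$ be the inner unit normal of $\pa\Omega$, and let $K\subset\pa\Omega$ be a closed embedded submanifold of dimension $k$. For an orthonormal basis $(\mathsf e_a)$ of $T_yK$ put
\[
H_{aa}=-\mathsf e_a\cdot\nabla_{\mathsf e_a}\nu,\qquad h(y)=-\sum_{a=1}^kH_{aa}(y).
\]
A minimal submanifold of $\pa\Omega$ is non-degenerate if its Jacobi operator has trivial kernel. We write $S_N$ for the best Sobolev constant in $\R^N$.

\begin{theorem}\label{T1}
Let $1\le k\le n-3$. Let $K$ be a non-degenerate minimal submanifold of $\pa\Omega$ of dimension $k$, with $\sum_aH_{aa}<0$ on $K$. There is a set $\mathcal E\subset(0,1)$ with
\begin{equation}\label{meas}
|(0,\epsilon)\setminus\mathcal E|=O(\epsilon^l)\quad\text{as }\epsilon\to0,\quad\text{for every }l,
\end{equation}
such that \eqref{P}--\eqref{exp} has a solution $u_\e$ for each $\e\in\mathcal E$, and
\begin{equation}\label{conc}
|\nabla u_\e|^2\rightharpoonup S_N^{N/2}\,\mathcal H^k|_K\quad\text{as }\e\to0,\ \e\in\mathcal E .
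\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
If $k=1$ and $n\ge4$, Theorem \ref{T1} holds with $\mathcal E=(0,\e_0)$ for some $\e_0>0$.
\end{theorem}

Theorem \ref{T1} covers every codimension in which there is a critical exponent. Theorem \ref{T2} removes both the dimensional restriction and the non-resonance condition of \cite{dMP}. For $k\ge2$ we do not know whether an exceptional set is necessary.

The solutions have the following shape. Let
\[
U(\xi)=\alpha_N(1+|\xi|^2)^{-\gamma},\qquad \gamma=\tfrac{N-2}2,\quad \alpha_N=(N(N-2))^{\gamma/2},
\]
so that $\Delta U+U^{p_*}=0$ in $\R^N$. There is a submanifold $\Gamma=q(K)\subset\Omega$, converging smoothly to $K$, such that for $z$ normal to $\Gamma$ and $|z|=o(\e)$,
\[
u_\e(q(y)+z)\sim\mu^{-\gamma}U(z/\mu),\qquad
\mu\sim\frac{c_N}{h(y)}\,\e^{\frac{N-1}{N-2}},\qquad
\dist(q(y),\pa\Omega)\sim\frac{\gamma^2\e}{h(y)} .
\]

The scales and the first approximation, a bubble minus its reflection, come from \cite{dMP,DMM}. The plan of combining a very accurate approximation with the monotonicity of small eigenvalues goes back to \cite{MaMo,MM}. In low codimension the bubble decays slowly, so we build each correction globally, with the Green operator of $\Omega$. We then study the linearized operator through a Schur complement on $K$, that is, a Grushin problem in the sense of \cite{SZ}. Its small eigenvalues turn out to come only from the unstable mode of $U$, oscillating along $K$ at one definite frequency.

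For Theorem \ref{T2} we reduce the energy to the span of these resonant modes. On a curve, three resonant frequencies cannot add up to zero, so the cubic term is negligible. The quartic term has a sign, because the square of a resonant mode forces the dilation mode, whose stiffness is only of order $\e$. A finite-dimensional form of the perturbation-from-symmetry argument of \cite{BB,St,Ra} then gives a critical point.

Section \ref{s2} fixes coordinates and weighted classes, and Section \ref{s3} constructs the approximate solution. Section \ref{s4} derives the theorems from two propositions, which are proved in Sections \ref{s5} and \ref{s6}. The projections of the error are computed in the Appendix.

\section{Setting up the problem in normal coordinates}\label{s2}

\subsection{Notation and conventions}
Put
\[
\delta=\e^{\frac1{N-2}},\qquad\rho=\e\delta,\qquad\text{so that}\quad \e\le\delta,\quad\e^2\le\rho,\quad\rho^{N-2}=\e^{N-1}.
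\]
The positive constants $c,C$ do not depend on $\e$, and $\simeq$ means comparability up to such constants. We write $X\lesssim Y$ if, \emph{for every $\eta>0$}, one has $X\le\e^{-\eta}Y$ for small $\e$. In particular this notation absorbs logarithms. A quantity is \emph{negligible} if it is $O(\e^l)$ for every $l$. The exponent in a bound $\e^{-C}$ depends only on $n$.

Let $\Sigma=\int|\nabla U|^2=\int U^{p_*+1}=S_N^{N/2}$ and $\cZ=\xi\cdot\nabla_\xi+\gamma$. The operator $-\Delta-p_*U^{p_*-1}$ has Morse index one, and its kernel in $\dot H^1(\R^N)$ is spanned by $\cZ U$ and the $\pa_jU$, see \cite{BE}. We denote its negative eigenvalue by $-\lambda_1$. The corresponding $L^2$-normalized eigenfunction $Z_0$ is radial and decays exponentially.

\subsection{Coordinates}
Let $NK$ be the normal bundle of $K$ in $\pa\Omega$. The parameters of the construction are $\va=(a_1,a_2,\zeta)$, where $a_1,a_2$ are functions on $K$ and $\zeta$ is a section of $NK$. They will be close to a fixed $\va^0=(a^0_1,a^0_2,0)$, given by \eqref{a0}. Set
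\[
\mu=\rho e^{a_1},\quad d=\e e^{a_2},\quad q_0(y)=\exp^{\pa\Omega}_y\zeta(y),\quad q=q_0+d\,\nu(q_0),\quad K_\zeta=q_0(K),\quad\Gamma=q(K).
\]
A point near $K$ is written as $x=q(y)+z$, with $z$ in the $N$-dimensional normal space $N_y\Gamma\subset\R^n$. The sets $\{y=\text{const}\}$ are called fibres. The operators $\nabla_z$, $\Delta_z$ and $\cZ=z\cdot\nabla_z+\gamma$ act along them, and $\nabla^\top=\nabla-\nabla_z$.

Fix a small $r_0$ and let $\mathcal U=\Omega\cap\{|z|<r_0\}$. There $dx=\mathcal J\,dz\,d\Gamma$ with $\mathcal J=1+O(|z|)$. We write
\[
[f](y)=\int f\mathcal J\,dz
\]
for the integral over the fibre in $\mathcal U$. Let $t$ be a smooth function, positive in $\Omega$ and equal to the signed distance near $\pa\Omega$. Let $r=(\mu^2+|z|^2)^{1/2}$ in $\mathcal U$, extended smoothly with $r\simeq1$ elsewhere. Our weights are
\[
s=\frac r\rho,\qquad\omega=\rho^\gamma r^{2-N},\qquad W=\frac{\e}{\e+r}\,\omega .
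\]
For all $N\ge3$ they satisfy
\begin{equation}\label{int}
\omega^{p_*-1}=s^{-2}r^{-2},\qquad[\omega^2/r^2]\le C,\qquad[\omega^2/r]\lesssim\rho .
\end{equation}
A function $\phi\in H^1_0(\Omega)$, extended by zero, vanishes on a fixed proportion of each ball $\{|z|<r_0\}$. The inequalities of Hardy and Poincar\'e therefore give
\begin{equation}\label{hardy}
[\phi^2/r^2]\le C[|\nabla_z\phi|^2],\qquad\int_{\Omega\setminus\mathcal U}\phi^2\le C\int_{\Omega\setminus\mathcal U}|\nabla\phi|^2 .
\end{equation}
Fix a cut-off $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Put $\chi_0=\chi(|z|/r_0)$ and $\chi_1=\chi(|z|/(c_1\e))$, where $c_1=\frac12\min e^{a_2^0}$.

\subsection{Weighted classes and the Green operator}
We consider families of pairs $(\e,\va)$ with $\e\to0$. They may depend smoothly on one or two real parameters $\tau$, and arbitrarily on other indices. A family is \emph{admissible} if $\va\to\va^0$ in $C^\infty(K)$ and all derivatives of $\va$ and $\log\e$ in $(y,\tau)$ are $\lesssim1$. All estimates are uniform along such a family. A function or vector field is \emph{tame} if all its derivatives in $(x,\tau)$, including that of order zero, are $\lesssim1$.

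Choose finitely many vector fields $Y_i$ on $K$, a single one if $k=1$, such that
\begin{equation}\label{Y}
\sum_i(Y_if)^2=\lambda_1^{-1}e^{2a_1^0}|\nabla f|^2\quad\text{for all }f .
\end{equation}
Let $\bar x$ be the projection of $z$ on $N_yK$, and let $t'=te^{-a_2(y)}$. Then $(y,\bar x,t')$ are uniformly smooth coordinates near $K$, in which $\pa\Omega=\{t'=0\}$ and $\Gamma=\{\bar x=0,\ t'=\e\}$.

Lift $Y_i$ by keeping $t'$ fixed and transporting $\bar x$ in parallel. Multiply the lift by a fixed cut-off function of $|\bar x|^2+t'^2$, equal to $1$ for $|z|\le2r_0$, and call the result $D_i$. Likewise let $D_\tau=\pa_\tau+X$ be the derivative at fixed $(y,\bar x,t'/\e)$, with the spatial field $X$ cut off in the same way. These fields are tame. Their flows preserve $\pa\Omega$, follow $\Gamma$, and map fibres to fibres in $\mathcal U$.

Fix the H\"older exponent $\alpha=1/N<p-1$. Let $\|f\|_{j,w}$ be the supremum over $x\in\Omega$ of $w(x)^{-1}$ times the scale-invariant $C^{j,\alpha}$ norm of $f$ on $\Omega\cap B(x,cr(x))$. We write
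\[
f=\cO_j(w)\quad\text{if}\quad\|D^\beta f\|_{j,w}\lesssim1\ \text{ for every product $D^\beta$ of the fields }D_i,D_\tau .
\]
For an object defined on $K$, $\cO(\theta)$ means that it and all its derivatives in $(y,\tau)$ are $\lesssim\theta$. For a number it simply denotes a bound $\lesssim\theta$.

These classes multiply, and $\nabla$ maps $\cO_j(w)$ to $\cO_{j-1}(w/r)$. If $f=\cO_0(w)$ vanishes for $|z|\ge\frac34r_0$, differentiation along the flows gives $[f]=\cO(\sup[w])$. The same holds for integrals over the fibres of $\pa\Omega$. A tame field tangent to $\Gamma$ is a tame combination of the $D_i$ plus a field of size $r$. Hence, in $\mathcal U$,
\begin{equation}\label{lap}
f=\cO_j(w)\quad\Longrightarrow\quad\nabla^\top f=\cO_{j-1}(w),\qquad\Delta f=\Delta_zf+\cO_{j-2}(w/r).
\end{equation}

Let $G$ be the inverse of $-\Delta$ in $\Omega$ with zero boundary values.

\begin{lemma}\label{green}
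Let $w=s^{-a}$ with $0\le a\le N-2$, or let $w=W$. If $|g|\lesssim w/r^2$, then $|Gg|+r|\nabla Gg|\lesssim w$. If $g=\cO_1(w/r^2)$, then $Gg=\cO_3(w)$.
\end{lemma}

\begin{proof}
For $0<a<N-2$ we have $-\Delta_zr^{-a}\ge a(N-2-a)r^{-a-2}$, and so $-\Delta r^{-a}\ge cr^{-a-2}-C$ in $\Omega$. Thus $r^{-a}+C\,G1$ is a barrier. The endpoints $a=0$ and $a=N-2$ follow because $c\le s\le C\e^{-2}$.

For $w=W$ this gives $|Gg|\lesssim\omega$, which suffices where $r\le C\e$. Let $R=\dist(\cdot,K_\zeta)$, let $0<a<N-1$, and put
\[
b=tR^{-a-1}-\kappa_1t^2R^{-a-2}+\kappa_2R^{-a},\qquad0<\kappa_2\ll\kappa_1\ll1 .
\]
Then $b\simeq R^{-a}$. In the flat half-space of dimension $N$ we have $-\Delta(tR^{-a-1})=(a+1)(N-1-a)tR^{-a-3}$, whence
\[
-\Delta b\ge(c-C\kappa_1)tR^{-a-3}+(2\kappa_1-C\kappa_2)R^{-a-2}.
\]
Curvature adds $O(R^{-a-1})$. After a smooth positive extension of $b$ away from $K$, the function $b+C\,G1$ is therefore a barrier in $\{R>C\e\}$, where $R\simeq r$. It gives $|Gg|\lesssim\rho^\gamma\e^{2-N+a}R^{-a}$, and we let $a\uparrow N-1$.

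Local gradient and Schauder estimates bound the spatial derivatives. Finally, $DGg$ vanishes on $\pa\Omega$, and $\Delta D-D\Delta$ is a second order operator with tame coefficients. Induction on the length of $D^\beta$, with difference quotients along the flows, completes the proof.
\end{proof}

\section{Construction of approximate solutions}\label{s3}

Write $S(u)=\Delta u+u^p$ and
\[
U_\mu=\alpha_N\mu^\gamma r^{-2\gamma},\quad\bar U=\alpha_N\mu^\gamma(r^2+4dt)^{-\gamma},\quad P_0=p_*U_\mu^{p_*-1},\quad u_0=G(\chi_0U_\mu^{p_*}).
\]
Multiplying $\cZ U$ and $\nabla U$ by radial functions of compact support, we obtain $\Theta^*\in C^\infty_c(\R^N;\R\oplus\R^N)$ with $\int\Theta^*\otimes(\cZ U,\nabla U)=I$. Since $\Theta^*$ is equivariant under $O(N)$, the function $\Theta=\mu^{-\gamma-2}\Theta^*(z/\mu)$ is well defined, with values in $\R\oplus N\Gamma$.

\begin{proposition}\label{approx}
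Fix an integer $l\geq2$. One can assign to $(\e,\va)$ a function $u$ vanishing on $\pa\Omega$ and a section $\vc$ of $\R\oplus N\Gamma$ so that, along every admissible family,
\begin{equation}\label{ueq}
u=u_0+\cO_3(\delta W),\qquad S(u)=\vc\cdot\Theta+\cO_1(\delta^lW/r^2).
\end{equation}
Moreover there is an admissible family $\va_\e=\va^0+\cO(\delta)$, with parameter $\tau=\log\e$, along which $\vc=\cO(\delta^l)$.
\end{proposition}

The proof takes up the rest of this section.

\subsection*{The first approximation}

\begin{lemma}\label{first}
We have $u_0=\cO_3(W)$, $S(u_0)=\cO_1(\delta W/r^2)$, and
\begin{equation}\label{u0}
u_0\ge\frac{cWt}{\e+r},\qquad u_0=\chi_0(U_\mu-\bar U)+\cO_3((r+\delta)\omega).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{green}, since $s^{-2}\omega\le CW$. By \cite{Zh}, the Green function of a smooth bounded domain satisfies
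\[
G(x,x')\ge c|x-x'|^{2-n}\min\{1,\,t(x)t(x')|x-x'|^{-2}\}.
\]
Integrate over the points $x'$ with $|z(x')|<\rho$ and $|x-x'|\le Cr(x)$. They fill a volume at least $c\rho^Nr^k$, and there $t\simeq\e$ and $U_\mu^{p_*}\simeq\rho^{-\gamma-2}$. This gives the lower bound.

Let $\nu^\perp$ be the projection of $\nu(q_0)$ on $N_y\Gamma$. Then $|\nu^\perp|^2=1+\cO(\e^2)$ and $t=d+\nu^\perp\cdot z+\cO_3(r^2)$. Also $r^2+4dt\simeq(r+\e)^2$. Hence $\bar U=U_\mu(z+2d\nu^\perp)+\cO_3(\e\omega)$, and $\Delta_z\bar U=\cO_1(\delta\omega/r^2)$. The function $u_0-\chi_0(U_\mu-\bar U)$ vanishes on $\pa\Omega$, and by \eqref{lap} its Laplacian is $\cO_1((r+\delta)\omega/r^2)$. Lemma \ref{green}, with $a=N-3$ and $a=N-2$, proves \eqref{u0}. In particular
\begin{equation}\label{core}
u_0=U_\mu+\cO_3(\delta s\omega)\quad\text{in }\mathcal U .
\end{equation}

If $\phi=\cO_3(W)$ vanishes on $\pa\Omega$, so does each $D^\beta\phi$. Dividing by $t$ and using the lower bound, we get
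\begin{equation}\label{quot}
\phi/u_0=\cO_2(1),\qquad u_0^p=\cO_1(s^{-2}W/r^2),\qquad u_0^{p-1}=\cO_0(s^{-2}r^{-2}).
\end{equation}
Now $S(u_0)=u_0^p-\chi_0U_\mu^{p_*}$. Where $r\le c\e$, we have $u_0/U_\mu\ge c$ and $U_\mu^{-\e}=1+\cO_3(\e)$, so \eqref{core} gives $S(u_0)=\cO_1(\delta s^{-1}\omega/r^2)$. Where $r\ge c\e$, both terms are $\cO_1(s^{-2}\omega/r^2)$, and $\omega/s\simeq\delta W$.
\end{proof}

\subsection*{Improvement to arbitrary order}

\begin{lemma}\label{inv}
There is a linear map taking $g=\cO_1(W/r^2)$ to $\phi=\cO_3(W)$ and $\vc=\cO(1)$, with $\phi=0$ on $\pa\Omega$ and
\[
\Delta\phi+pu_0^{p-1}\phi+g=\vc\cdot\Theta+\cO_1(\delta W/r^2).
\]
\end{lemma}

\begin{proof}
Let $0<a<N-2$. In $\R^N$, the Laplacian is an isomorphism from $C^{3,\alpha}$ with weight $(1+|\xi|)^{-a}$ onto $C^{1,\alpha}$ with weight $(1+|\xi|)^{-a-2}$. Hence
\[
(\phi,\vc)\mapsto\Big(\Delta\phi+p_*U^{p_*-1}\phi-\vc\cdot\Theta^*,\ \int\Theta^*\phi\Big)
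\]
is Fredholm of index zero. For an element of its kernel, testing with $(\cZ U,\nabla U)$ gives $\vc=0$. The equation then improves the decay of $\phi$ until $\phi\in\dot H^1$, and the constraint gives $\phi=0$. So the map is invertible.

On each fibre we can therefore solve
\[
(\Delta_z+P_0)\phi_0+\chi_1g=\vc\cdot\Theta,\qquad\int\Theta\phi_0\,dz=0 .
\]
Continue each field $D$ to the whole normal bundle so that it acts isometrically on the fibres for $|z|\ge2r_0$. Then $D\phi_0$ solves a problem of the same type, with data controlled by $g$, $Dg$, $\phi_0$ and $\vc$. By induction, and letting $a\uparrow N-2$, we find $\phi_0=\cO_3(\omega)$ in $\mathcal U$ and $\vc=\cO(1)$.

Put $\phi=G(g-\vc\cdot\Theta+\chi_1P_0\phi_0)=\cO_3(W)$. By \eqref{lap},
\[
-\Delta(\phi-\chi_1\phi_0)=(1-\chi_1^2)g+2\nabla_z\chi_1\cdot\nabla_z\phi_0+\phi_0\Delta_z\chi_1+\cO_1(\omega/r)=\cO_1(\delta s\omega/r^2).
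\]
Thus $\phi-\chi_1\phi_0=\cO_3(\delta s\omega)$. The error in the statement equals $pu_0^{p-1}\phi-\chi_1P_0\phi_0$. For $r\le c\e$ it is $\cO_1(\delta s^{-1}\omega/r^2)$ by \eqref{core}. For $r\ge c\e$ it is $\cO_1(s^{-2}W/r^2)$ by \eqref{quot}.
\end{proof}

Suppose that $S(u_{j-1})=\vc_{j-1}\cdot\Theta+g_j$ with $g_j=\cO_1(\delta^jW/r^2)$, as is true for $j=1$. Lemma \ref{inv} applied to $g_j$ gives $\phi_j=\cO_3(\delta^jW)$, and we put $u_j=u_{j-1}+\phi_j$. By \eqref{quot} and Taylor's formula in the variable $u_j/u_0$,
\[
u_j^p-u_{j-1}^p-pu_0^{p-1}\phi_j=\cO_1(\delta^{j+1}W/r^2).
\]
So the induction continues, and $u=u_{l-1}$ satisfies \eqref{ueq}. The estimates \eqref{u0}--\eqref{quot} hold for $u$ as well. Consequently $P=pu^{p-1}$ satisfies
\begin{equation}\label{pot}
P=\cO_0(s^{-2}r^{-2}),\qquad P=\chi_0P_0+\cO_0(\delta r^{-2}),\qquad 0\le P\le Cr^{-2}.
\end{equation}

\subsection*{Choice of the parameters}
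Define $E_1=\e^{-1}[\chi_0S(u)\cZ u]$ and $E'=[\chi_0S(u)\nabla_zu]$. By \eqref{ueq} and \eqref{core},
\begin{equation}\label{Ec}
(\e E_1,\mu E')=(I+\cO(\delta))\vc+\cO(\delta^l).
\end{equation}
Let $\vec H_\zeta$ be the mean curvature vector of $K_\zeta$ in $\R^n$. We prove in the Appendix that, for a constant $\kappa=\kappa(N)>0$,
\begin{equation}\label{proj}
\begin{aligned}
E_1&=\kappa e^{(N-2)(a_1-a_2)}-\gamma^2\Sigma/N+\cO(\delta),\\
E'&=-(\Sigma/N)\vec H_\zeta-\kappa e^{(N-2)a_1-(N-1)a_2}\nu(q_0)+\cO(\delta).
\end{aligned}
\end{equation}
The vector $E'$ is determined by $E_2=e^{a_2}E'\cdot\nu(q_0)$ and by the section $E_3$ of $NK$ defined by $E_3\cdot\eta=E'\cdot(d\exp_y^{\pa\Omega})_\zeta\eta$. Put $h_\zeta=-\vec H_\zeta\cdot\nu(q_0)$, so that $h_0=h$, and
\[
\Phi=\frac\Sigma N(h_\zeta e^{a_2}-\gamma^2a_1)+\frac\kappa{N-2}e^{(N-2)(a_1-a_2)} .
\]
This is the counterpart of the reduced energy in \cite{ACP}. Then
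\[
\mathbf E=(E_1,E_2,E_3)=\mathcal F(\va)+\cO(\delta),\qquad\mathcal F=(\pa_{a_1}\Phi,\ \pa_{a_2}\Phi,\ \mathcal F_3(\zeta)),
\]
where $\mathcal F$ does not depend on $\e$. Minimality gives $\mathcal F_3(0)=0$, and $\mathcal F_3'(0)$ is a non-zero multiple of the Jacobi operator. Since $h>0$, we can define $\va^0$ by
\begin{equation}\label{a0}
e^{a_2^0}=\gamma^2/h,\qquad\kappa e^{(N-2)(a^0_1-a_2^0)}=\gamma^2\Sigma/N .
\end{equation}
Then $\mathcal F(\va^0)=0$, and the Hessian of $\Phi$ in $(a_1,a_2)$ is positive definite. So $\cL=\mathcal F'(\va^0)$ is block triangular and invertible on smooth sections.

Set $\va^{j+1}=\va^j-\cL^{-1}\mathbf E(\va^j)$. We claim that $\mathbf E(\va^j)=\cO(\delta^{j+1})$, with $\log\e$ as parameter. This holds for $j=0$. If it holds up to $j$, put $\vb=-\delta^{-j-1}\cL^{-1}\mathbf E(\va^j)=\cO(1)$. The family $\va^j+\tau\vb$, $|\tau|\le\delta$, is admissible with parameters $(\log\e,\tau)$. The remainder in \eqref{proj} may therefore be differentiated in $\tau$. So $\pa_\tau\mathbf E-\cL\vb$ is $\lesssim\delta$, together with all its derivatives in $(y,\log\e)$. Integration over $0\le\tau\le\delta^{j+1}$ proves the claim for $j+1$. By \eqref{Ec}, the choice $\va_\e=\va^l$ proves Proposition \ref{approx}. \qed

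\section{The existence results: proof of Theorems \ref{T1} and \ref{T2}}\label{s4}

Fix $M$, larger than a constant depending on $n$, and apply Proposition \ref{approx} with $l=(N-2)(M+4n)$. From now on $u$ corresponds to $\va_\e$, so that $\|S(u)\|_\infty\le\e^M$. Put
\[
L=-\Delta-P,\qquad Q(\phi,\psi)=\int_\Omega\nabla\phi\cdot\nabla\psi-P\phi\psi,\qquad Q(\phi)=Q(\phi,\phi).
\]
Let $V$ be the span of the Dirichlet eigenfunctions of $L$ with eigenvalues in $[-\rho^n,\rho^n]$, and let $\Pi_V$ be the $L^2$ projection on $V$. Since $P\le C\rho^{-2}$, Weyl's bound shows that $L$ has at most $C\rho^{-n}\le C\e^{-2n}$ eigenvalues below $1$. Elliptic estimates on balls of radius $\rho$ give, for $\phi$ vanishing on $\pa\Omega$,
\begin{equation}\label{crude}
\|\phi\|_\infty+\rho\|\nabla\phi\|_\infty\le C\rho^{-n/2}\|\phi\|_2+C\rho^2\|L\phi\|_\infty .
\end{equation}
As $L$ preserves $V$, maximizing $\|v\|_\infty/\|v\|_2$ over $V$ shows that the last term can be dropped for $\phi\in V$.

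\begin{proposition}\label{mono}
With $\tau=\log\e$, every $v\in V$ satisfies $-\int_\Omega(\pa_\tau P)v^2\ge c\|\nabla v\|_2^2$.
\end{proposition}

For $v\in V$ put $g_v=p(p-1)u^{p-2}v^2$. Let $w_v\in H^1_0(\Omega)$ be the solution of $Lw_v=g_v-\Pi_Vg_v$ with $\Pi_Vw_v=0$, and define the quartic form
\[
\cQ(v)=\frac18\int_\Omega g_vw_v+\frac{p(p-1)(p-2)}{24}\int_\Omega u^{p-3}v^4 .
\]

\begin{proposition}\label{res}
Let $k=1$. Uniformly for $v\in V$ with $\|\nabla v\|_2=1$, the norm $\|\Pi_Vg_v\|_2$ is negligible, and $\cQ(v)\ge1$ for small $\e$.
\end{proposition}

We look for a solution $u+\phi$ with $\phi$ in $C^1_0$, the space of $C^1(\bar\Omega)$ functions vanishing on $\pa\Omega$. The equation is
\begin{equation}\label{NL}
L\phi=S(u)+\mathcal N(\phi),\qquad\mathcal N(\phi)=u^p\big((1+\phi/u)^p-1-p\phi/u\big).
\end{equation}
By \eqref{u0}, $u\ge\e^Ct$. So on a ball of radius $\e^C$ in $C^1_0$ we have $u+\phi>0$. On this ball $\mathcal N$ is smooth with values in $L^\infty$, and its first four derivatives are bounded by $\e^{-C}$.

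By \eqref{int} and \eqref{core}, $[|\nabla u|^2]\to\Sigma$ uniformly, while $|\nabla u|\lesssim\omega/r$. Hence \eqref{conc} and the description in the Introduction hold for $u$. They also hold for $u+\phi$ once $\|\phi\|_{C^1}$ is bounded by a sufficiently large power of $\e$.

\subsection{Proof of Theorem \ref{T1}}
Fix an integer $m\ge1$ and let $\e$ vary in $[\epsilon/2,\epsilon]$. The eigenvalues $\sigma_j$ of $L$, listed in increasing order, are Lipschitz in $\tau=\log\e$. At a point of differentiability, $\sigma_j'=-\int(\pa_\tau P)v^2$ for some $L^2$-normalized eigenfunction $v$. By Proposition \ref{mono}, $\sigma_j'\ge c$ almost everywhere on the set where $|\sigma_j|<\epsilon^{m+2n+1}$. This set is therefore a single interval, of length at most $C\epsilon^{m+2n+1}$. At most $C\epsilon^{-2n}$ indices $j$ contribute.

Summing over dyadic intervals, we obtain a set $\mathcal E_m$ with $|(0,\epsilon)\setminus\mathcal E_m|\le\epsilon^m$ for small $\epsilon$, on which $|\sigma_j|\ge\e^{m+2n+1}$ for all $j$. By \eqref{crude}, $L^{-1}:L^\infty\to C^1_0$ then has norm at most $\e^{-m-C}$. If $M$ is large in terms of $m$, the map $\phi\mapsto L^{-1}(S(u)+\mathcal N(\phi))$ is a contraction of the ball of radius $\e^{M/2}$. This solves \eqref{NL} for small $\e\in\mathcal E_m$.

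Finally choose $\epsilon_m\downarrow0$ so fast that, below $\epsilon_m$, these conclusions hold and the errors in the asymptotic statements are less than $1/m$. The set $\mathcal E=\bigcup_m\mathcal E_m\cap(\epsilon_{m+1},\epsilon_m]$ satisfies \eqref{meas} and \eqref{conc}. \qed

\subsection{Proof of Theorem \ref{T2}}
The idea of the next lemma is that of \cite{BB,St,Ra}.

\begin{lemma}\label{sym}
Let $F\in C^2(\R^m)$ satisfy $F(0)=0$, $F(v)\to-\infty$ as $|v|\to\infty$, and $|F(v)-F(-v)|\le\beta$ for all $v$. Then $F$ has a critical point at which $F\le m\beta$.
\end{lemma}

\begin{proof}
Suppose not. Extend $F$ to $S^m=\R^m\cup\{\infty\}$ by $F(\infty)=-\infty$. For $0\le j\le m$, the flow of $-\nabla F/|\nabla F|^2$ contracts $X_j=\{F\le j\beta\}\subset S^m$ to the point $\infty$.

We construct odd maps $\varphi_j:\R^j\cup\{\infty\}\to X_j$ that fix $0$ and $\infty$, starting from the inclusion of $\{0,\infty\}$. As $X_j$ is contractible, $\varphi_j$ extends to a hemisphere of $\R^{j+1}\cup\{\infty\}$ with values in $X_j$. The odd extension of this map takes values in $X_{j+1}$ and defines $\varphi_{j+1}$.

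Borsuk's theorem, applied on a small symmetric neighbourhood of $\varphi_m^{-1}(0)$, shows that $\varphi_m:S^m\to S^m$ has odd degree. But it factors through the contractible space $X_m$, a contradiction.
\end{proof}

Give $V$ the norm $|v|=\|\nabla v\|_2$. On $\ker\Pi_V$, the operator $L$ has an inverse from $L^\infty$ to $C_0^1$ of norm at most $\e^{-C}$. So for $v\in V$ with $|v|\le\e^{C_1}$, the contraction principle gives $w(v)\in\ker\Pi_V$, smooth in $v$, with
\[
Lw=(1-\Pi_V)\big(S(u)+\mathcal N(v+w)\big),\qquad\|w(v)-\tfrac12w_v\|_{C^1}\le\e^{-C}(\e^M+|v|^3).
\]
Let $\mathcal I(f)=\int\frac12|\nabla f|^2-\frac1{p+1}f^{p+1}$ and $F(v)=\mathcal I(u+v+w(v))-\mathcal I(u+w(0))$. Then
\[
F'(v)v'=Q(v,v')-\int\big(S(u)+\mathcal N(v+w(v))\big)v',
\]
so critical points of $F$ solve \eqref{NL}.

Expand $\mathcal N$ to third order. The term quadratic in $v$ is $\frac12\int g_vv'$, and it is negligible by Proposition \ref{res}. The cubic terms add up to
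\[
\frac{p(p-1)}2\int u^{p-2}vw_vv'+\frac{p(p-1)(p-2)}6\int u^{p-3}v^3v'=\cQ'(v)v'.
\]
After enlarging $C_1=C_1(n)$ we obtain
\[
F=\tfrac12Q-\cQ+\mathcal R,\qquad\mathcal R(0)=0,\qquad|\nabla\mathcal R(v)|\le\e^{-C_1}(\e^M+|v|^4).
\]

Let $R=\e^{C_1+2n+1}$ and fix $M$ with $\e^M\le R^4$. Put $\tilde{\mathcal R}=\chi(|v|/R)\mathcal R$ and $\tilde F=\frac12Q-\cQ+\tilde{\mathcal R}$. Then
\[
|\tilde{\mathcal R}|+|v\cdot\nabla\tilde{\mathcal R}|\le C\e^{2n+1}R^4\quad\text{on }V .
\]
Since $\cQ(v)\ge|v|^4$ and $\dim V\le C\e^{-2n}$, Lemma \ref{sym} gives a critical point $v$ of $\tilde F$ with $\tilde F(v)\le C\e R^4$. At this point
\[
C\e R^4\ge\tilde F(v)-\tfrac12\tilde F'(v)v\ge\cQ(v)-C\e R^4 .
\]
Hence $|v|<R/2$, and $v$ is a critical point of $F$. If $V=\{0\}$, then $w(0)$ already solves \eqref{NL}. In both cases only the smallness of $\e$ has been used. \qed

\section{The linear theory: proof of Proposition \ref{mono}}\label{s5}

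We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(K)$.

\subsection{Approximate kernel}
For $\vb=(b_1,b_2,b_3)=\cO(1)$, the family $\va_\e+\tau\vb$, $|\tau|\le\delta$, is admissible. A dot denotes $\pa_\tau$ at $\tau=0$, and $\Psi_\vb=\dot u=D_\tau u-Xu$. This function vanishes on $\pa\Omega$ and is $\cO_2(W/r)$. Differentiating \eqref{ueq} and \eqref{Ec}, and using that $\vc=\cO(\delta^l)$ at $\tau=0$, we get
\begin{equation}\label{LPsi}
L\Psi_\vb=-\dot\vc\cdot\Theta+\cO_0(\e^M),\qquad\dot\vc=\cO(\e).
\end{equation}

The operator $\pa_\tau+\dot q\cdot\nabla_z+b_1\cZ$ maps $\cO_3(w)$ to $\cO_2(w)$, because its first order part differs from $D_\tau$ by a tame field tangent to $\Gamma$. Applied to $U_\mu$ it gives $-(\nabla a_1\cdot\dot y)\cZ U_\mu$. Here $\dot y$ is of size $\e$ if $b_3=0$, and of size $1$ in general. By \eqref{core}, for $r\le C\e$,
\begin{equation}\label{Psi}
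\Psi_\vb=-b_1\cZ u-\dot q\cdot\nabla_zu+
\begin{cases}\cO_2(\delta s\omega)&\text{if }b_3=0,\\ \cO_2(\omega)&\text{in general.}\end{cases}
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $e_j^\perp$ be the projection of $e_j$ on $NK$. Put $\vb^1=(1,0,0)$, $\vb^2=(0,1,0)$ and $\vb^{2+j}=(0,0,e_j^\perp)$. With $\ell=\e^{1/5}$ and $\chi_2=\chi(|z|/\ell)$, define
\[
\Psi_i=\chi_2\Psi_{\vb^i}\quad(1\le i\le n+2),\qquad\Psi_0=\chi_1\mu^{-\gamma}Z_0(z/\mu),\qquad\Theta_0=\mu^{-2}\Psi_0 .
\]
Differentiate the definition of $\mathbf E$ and use $\dot{\mathbf E}=\cL\vb+\cO(\delta)$. Together with \eqref{LPsi} and \eqref{Psi}, this gives
\begin{equation}\label{hess}
\begin{gathered}
{}[\Psi_0L\Psi_\vb]=\cO(\e),\qquad[\Psi_iL\Psi_\vb]=\e(\cL\vb)_i+\cO(\e\delta)\quad(i=1,2),\\
[\Psi_{2+j}L\Psi_\vb]=(\cL\vb)_3\cdot e_j+\cO(\delta).
\end{gathered}
\end{equation}

The field $X$ vanishes for $\vb^1$ and is of size $\e+r$ for $\vb^2$. So $\Psi_{\vb^i}=\cO_2(w_i)$, where we set
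\[
(w_i,n_i,n_i')=(W,\rho,\e),\quad(\e\omega/r,\e,\e),\quad(W/r,1,1)\qquad\text{for }i=1,\quad i=2,\quad i\ge3 .
\]
We have $w_j\le n_j'\omega/r$. From \eqref{int} and $\e^2\le\rho$ we deduce
\begin{equation}\label{sizes}
[w_iw_j]\lesssim n_in_j',\qquad[r^2w_i^2\mathbf 1_{r\le\ell}]\lesssim\ell n_i^2,\qquad[r^{-2}w_iw_j\mathbf 1_{r\simeq\ell}]\lesssim\e^2\rho\ell^{-5}\le\e^2 .
\end{equation}
The last bound controls the cut-off error $L\Psi_i-\chi_2L\Psi_{\vb^i}$, which is $\cO_0(w_i/r^2)$ and supported where $r\simeq\ell$.

Test the identity $\Psi_jL\Psi_i-\Psi_iL\Psi_j=\dv(\Psi_i\nabla\Psi_j-\Psi_j\nabla\Psi_i)$ with functions of $y$ and use \eqref{lap}. It follows that $[\Psi_jL\Psi_i]-[\Psi_iL\Psi_j]=\cO(n_in_j')$. With \eqref{hess} this yields
\begin{equation}\label{mixed}
[\Psi_jL\Psi_i]=\cO(\e),\quad[\Psi_jL\Psi_{\vb^i}]=\cO(\e)\qquad\text{if }1\le\min(i,j)\le2 .
\end{equation}

\subsection{Reduction to an operator on $K$}
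Let $\vf=(f_0,f_1,f_2,f_3)$ be a section of $\R^3\oplus NK$, and write $\vf'=(0,f_1,f_2,f_3)$. On such sections define
\[
\hat Y_i=\nabla_{Y_i}+\tfrac12\dv Y_i,\qquad A=-\sum_i\hat Y_i^2,\qquad\|\vf\|_{\pm1}=\|(1+\rho^2A)^{\pm1/2}\vf\| .
\]
The $\hat Y_i$ are skew-adjoint, and $A\ge0$ is elliptic with scalar principal symbol. We denote by $\Pi_I$ the spectral projection of $\rho^2A$ on a set $I$. Put
\[
\beta_1=f_1,\quad\beta_2=\delta f_2,\quad\beta_{2+j}=\rho f_3\cdot e_j,\qquad\Xi\vf=f_0\Psi_0+\sum_{i\ge1}\beta_i\Psi_i .
\]
Let $\pi\phi=([\Theta_0\phi],[\Theta\phi])$. By \eqref{Psi}, $T=\pi\Xi$ is a bundle map. Up to $\cO(\delta)$, it sends $\vf$ to
\[
\big(f_0,\ c_0f_0-f_1,\ -e^{-a_1}(e^{a_2}f_2\nu+f_3)\big)
\]
for some $c_0\in\R$. So $T$ is uniformly invertible. Define $\vf(\phi)=T^{-1}\pi\phi$ and $H^\perp=\ker\pi\subset H^1_0(\Omega)$. Then $\phi-\Xi\vf(\phi)\in H^\perp$.

By \eqref{hardy}, $\|\vf(\phi)\|_1\le C\|\nabla\phi\|_2$. Combinations of $\mu^2\Theta_0$ and $\mu^2\Theta$ provide a uniformly bounded right inverse of $\phi\mapsto\vf(\phi)$. Moreover
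\begin{equation}\label{coer}
\int_\Omega P\psi^2\le(1-c)\Big(\int_{\mathcal U}|\nabla_z\psi|^2+\int_{\Omega\setminus\mathcal U}|\nabla\psi|^2\Big)\qquad\text{for }\psi\in H^\perp .
\end{equation}
By \eqref{pot} and \eqref{hardy}, it suffices to prove this on each fibre with $P_0$ in place of $P$. If that failed, rescaling would give a weak limit $\psi\in\dot H^1(\R^N)$, orthogonal to $Z_0$ and $\Theta^*$, with $\int|\nabla\psi|^2\le1\le\int p_*U^{p_*-1}\psi^2$. The potential term passes to the limit by \eqref{hardy} and the decay of $U^{p_*-1}$. Orthogonality to $Z_0$ puts $\psi$ in the kernel, and orthogonality to $\Theta^*$ then gives $\psi=0$, which is absurd.

For $|\lambda|\le\rho^n$, let $\cP_\lambda\vf$ be the minimizer of $Q(\phi)-\lambda\int\phi^2$ under the constraint $\vf(\phi)=\vf$. Write the minimum as $\langle\cM_\lambda\vf,\vf\rangle$, with $\cM_\lambda$ symmetric. We omit the index when $\lambda=0$. By \eqref{coer},
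\[
\|\nabla\cP_\lambda\vf\|_2+\|\cM_\lambda\vf\|_{-1}\le C\|\vf\|_1,\qquad\|(\cM_\lambda-\cM)\vf\|_{-1}\le C\rho^n\|\vf\|_1 .
\]
Also $Q(\cP\vf,\phi)=\langle\cM\vf,\vf(\phi)\rangle$ for all $\phi\in H^1_0$. If $Lv=\lambda v$, then $v=\cP_\lambda\vf(v)$ and $\cM_\lambda\vf(v)=0$.

We next compute the part of $Q$ that involves $\Psi_0$. For any $\Psi$ and any $f=f(y)$,
\begin{equation}\label{ims}
Q(f\Psi,\phi)=\int f\phi\,L\Psi+\Psi\nabla f\cdot\nabla^\top\phi-\phi\nabla f\cdot\nabla^\top\Psi .
\end{equation}
By \eqref{lap} and \eqref{pot}, $L\Psi_0=-\lambda_1\Theta_0+\cO_0(\delta\omega/r^2)$. So, along every admissible family,
\begin{equation}\label{Q00}
Q(f\Psi_0,g\Psi_0)=\int_\Gamma\mu^2(I+\cO(\delta))\nabla f\cdot\nabla g-(\lambda_1+\cO(\delta))fg .
\end{equation}
For general $\phi$, the vector $[\Psi_0\nabla^\top\phi]$ equals $\mu^2\nabla[\Theta_0\phi]$ up to an error bounded by $C\rho^2[|\nabla\phi|^2]^{1/2}$. The last term of \eqref{ims} is $\lesssim\rho^2\|\nabla f\|\|\nabla\phi\|_2$. Finally $[\Theta_0\phi]=f_0(\phi)+\cO(\delta)\vf(\phi)$. In view of \eqref{Y},
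\begin{equation}\label{Q0}
\big|Q(f\Psi_0,\phi)-\lambda_1\langle(\rho^2A-1)f,f_0(\phi)\rangle\big|\lesssim\delta\|f\|_1\|\nabla\phi\|_2 .
\end{equation}
Since $\langle\cM(f,0,0,0),\vg\rangle=Q(f\Psi_0,\cP\vg)$, this describes the first row and column of $\cM$.

\subsection{The remaining components}
Define
\[
\|\vf\|_*^2=\|f_0\|^2+\rho^2\|\nabla\vf'\|^2+\e\|f_1\|^2+\e\delta^2\|f_2\|^2+\rho^2\|f_3\|^2 .
\]

\begin{lemma}\label{garding}
There is $\Lambda=\Lambda(\e)$, with $1\le\Lambda\lesssim1$, such that
\[
\langle\cM\vf',\vf'\rangle\ge c\|\vf'\|_*^2-\Lambda\rho^2\|f_3\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\cP\vf'=\sum_{i\ge1}\beta_i\Psi_i+\psi$ with $\psi\in H^\perp$, and put $\mathcal B=\nabla\psi+\sum\Psi_i\nabla\beta_i$. By \eqref{ims}, $Q(\cP\vf')=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int|\mathcal B|^2-P\psi^2,&I_3&=2\sum_i\int\psi\,(\beta_iL\Psi_i-\nabla\beta_i\cdot\nabla^\top\Psi_i),\\
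I_2&=\sum_{i,j}\int\beta_i\beta_j\Psi_jL\Psi_i,&I_4&=\sum_{i,j}\int\beta_j\nabla\beta_i\cdot(\Psi_i\nabla^\top\Psi_j-\Psi_j\nabla^\top\Psi_i).
\end{align*}
Put
\[
B=\|\psi/r\|_2,\quad B_1=\|f_1\|+\delta\|f_2\|,\quad B_2=\rho\|f_3\|,\quad B_0=\rho\|\nabla\vf'\|+B_2 .
\]
Then $\sum n_i\|\nabla\beta_i\|\le CB_0$.

The fibre component of $\mathcal B$ is $\nabla_z\psi$. So \eqref{coer} gives $I_1\ge cB^2+\int_{\mathcal U}|\mathcal B^\top|^2$. Let $Y$ be a unit vector on $K$ and let $Y^\top$ be its lift orthogonal to the fibres. Differentiating $[\Theta\psi]=0$ gives $|[\Theta\,Y^\top\psi]|\le C[\psi^2/r^2]^{1/2}$. Since $[|\Theta|^2]\le C\rho^{-2}$, we obtain
\[
\Big|\sum_i[\Theta\Psi_i]\,Y\beta_i\Big|\le C\rho^{-1}[|\mathcal B^\top|^2]^{1/2}+C[\psi^2/r^2]^{1/2}.
\]
By the form of $T$, the left side is at least $c|\nabla_Y\vf'|-C|f_3|$. Therefore
\[
I_1\ge c(B^2+B_0^2)-CB_2^2 .
\]

By \eqref{hess}--\eqref{mixed} and the positivity of the Hessian of $\Phi$,
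\[
I_2\ge c\e B_1^2-\cO(\e B_1B_2+B_2^2).
\]
In $I_3$ the term $\dot\vc\cdot\Theta$ of \eqref{LPsi} drops out, because $\psi\in H^\perp$. Thus \eqref{lap} and \eqref{sizes} give
\[
|I_3|\lesssim B(\e B_1+\e B_2+\ell^{1/2}B_0),\qquad|I_4|\lesssim B_0(\e B_1+B_2).
\]
Young's inequality concludes the proof.
\end{proof}

Define a section $\vk_\vb$ by $\langle\vk_\vb,\vf\rangle=\int(\Xi\vf)L\Psi_\vb$. By \eqref{LPsi}, \eqref{hess} and \eqref{mixed}, we have $\vk_\vb=\cO(\e)$ and
\begin{gather}
Q(\Psi_\vb,\phi)=\langle\vk_\vb,\vf(\phi)\rangle+\cO(\e^{M-C})\|\nabla\phi\|_2,\label{k1}\\
\langle\vk_\vb,\vf\rangle=\langle\cL\vb,(\e f_1,\rho f_2,\rho f_3)\rangle+\cO(\delta)\|\vf\|_*,\qquad|\langle\vk_{\vb^1},\vf\rangle|\lesssim\sqrt\e\,\|\vf\|_* .\label{k2}
\end{gather}

\begin{lemma}\label{low}
Let $\vf=\Pi_{[0,1/2]}\vf$ and $\vf^\sharp=(-f_0,f_1,f_2,f_3)$. There is $\vb=\cO(1)$, depending on $\vf$ but with uniform bounds, such that
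\begin{equation}\label{lowe}
c\|\vf\|_*^2\le\langle\cM\vf,\vf^\sharp\rangle+2\Lambda\langle\vk_\vb,\vf\rangle^2 .
\end{equation}
Moreover $\|\vf\|_1\lesssim\rho^{-2}\|\cM_\lambda\vf\|_{-1}$ for $|\lambda|\le\rho^n$.
\end{lemma}

\begin{proof}
The mixed terms cancel in $\langle\cM\vf,\vf^\sharp\rangle$. So \eqref{Q0} and Lemma \ref{garding} give
\[
\langle\cM\vf,\vf^\sharp\rangle\ge c\|\vf\|_*^2-\Lambda\rho^2\|f_3\|^2 .
\]
Let $\eta$ be the $L^2$-normalized projection of $f_3$ on the eigenspaces of $A$ with eigenvalue at most $C_2\Lambda$, or zero if this projection vanishes. For large $C_2$,
\[
\Lambda\rho^2\|f_3\|^2\le\Lambda\langle\eta,\rho f_3\rangle^2+\tfrac c2\|\vf\|_*^2 .
\]
Each $C^j$ norm of $\eta$ is bounded by a constant times a power of $\Lambda$, so $\eta=\cO(1)$. Taking $\vb=\cL^{-1}(0,0,\eta)$ in \eqref{k2} proves \eqref{lowe}.

Apply \eqref{k1} to $\phi=\cP\vf$ and use $\|\nabla\Psi_\vb\|_2\lesssim\rho^{-1}$. This gives
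\[
|\langle\vk_\vb,\vf\rangle|\lesssim\rho^{-1}\|\cM\vf\|_{-1}+\e^{M-C}\|\vf\|_1 .
\]
Since $\|\vf\|_*\ge c\rho\|\vf\|_1$, the last claim follows for $\lambda=0$. It extends to $|\lambda|\le\rho^n$ because $n>2$.
\end{proof}

\subsection{Localization in frequency}

\begin{lemma}\label{loc}
The following hold uniformly for $|\lambda|\le\rho^n$.
\begin{enumerate}
\item[(i)] All iterated commutators of $\cM_\lambda$ with the $\hat Y_i$ have norm $\lesssim1$ from $\|\cdot\|_1$ to $\|\cdot\|_{-1}$. The operators obtained from $\cP_\lambda$ by iterating $\cP\mapsto D_i\cP-\cP\hat Y_i$ have norm $\lesssim1$ from $\|\cdot\|_1$ to $H^1_0$.
\item[(ii)] Let $I\subset[0,C]$ be an interval and let $\dist(I,J)\ge\rho^{1/2}$. Then $\Pi_J\cM_\lambda\Pi_I$ and its adjoint have negligible norm.
\item[(iii)] Let $I,I'\subset(0,\infty)\setminus\{1\}$ be fixed closed intervals or half-lines, with $I$ in the interior of $I'$. For every $m$ and small $\e$,
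\[
\|\Pi_I\vf\|_1\le C\|\Pi_{I'}\cM_\lambda\vf\|_{-1}+\e^m\|\vf\|_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pair $(\cP_\lambda\vf,\cM_\lambda\vf)$ solves the Lagrange multiplier system of the minimization problem. This system is uniformly invertible, by \eqref{coer} and the bounded right inverse of the constraint.

Conjugate the system by a product of flows $e^{\theta_jD_{i_j}}$ on functions, and by the corresponding product of the $e^{\theta_j\hat Y_{i_j}}$ on sections. This transports the Euclidean metric, the potential $P$ and the kernel of $\vf(\cdot)$ along the flows. By \eqref{pot} and \eqref{hardy}, the conjugated system is smooth in $\theta$ in operator norm, with all derivatives $\lesssim1$. The same is then true of its inverse. Differentiating at $\theta=0$ gives (i).

(ii) Since $A$ has scalar principal symbol, induction shows that $\ad_A^m\cM_\lambda$ is a sum of commutators as in (i), each composed on the right with a fixed differential operator of order at most $m$. Hence $(\ad^m_{\rho^2A}\cM_\lambda)\Pi_I$ has norm $\lesssim\rho^m$. For an operator of the form $\mathcal X=\Pi_J\mathcal X\Pi_I$, subtracting the midpoint of $I$ from $\rho^2A$ shows that $\|\ad_{\rho^2A}\mathcal X\|\ge\rho^{1/2}\|\mathcal X\|$. So $\|\Pi_J\cM_\lambda\Pi_I\|\lesssim\rho^{m/2}$ for every $m$.

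(iii) Let $\vg=\Pi_{I'}\vg$. Test $\cM_\lambda\vg$ with $\vg$ if $I'\subset(1,\infty)$, and with $\vg^\sharp$ otherwise. By \eqref{Q0} and Lemma \ref{garding}, the result is at least $c\|\vg\|_1^2$.

For $j\le c\rho^{-1/2}$, let $I_j$ be the $j\rho^{1/2}$-neighbourhood of $I$ and put $x_j=\|\Pi_{I_j}\vf\|_1^2$. Taking $\vg=\Pi_{I_j}\vf$ and using (ii), we get
\[
x_j\le C(x_{j+1}-x_j+E),\qquad E=\|\Pi_{I'}\cM_\lambda\vf\|_{-1}^2+\e^{2m+2}\|\vf\|_1^2 .
\]
Thus $x_j\le\frac C{C+1}(x_{j+1}+E)$. Iterating this inequality proves (iii).
\end{proof}

By (ii), if $\Pi_{[0.4,0.6]}\vf$ is negligible and $\|\vf\|_1\le\e^{-C}$, then
\begin{equation}\label{split}
\cM_\lambda\Pi_{[0,1/2]}\vf-\Pi_{[0,1/2]}\cM_\lambda\vf\quad\text{is negligible}.
\end{equation}

\begin{lemma}\label{modes}
Let $v\in V$ with $\|\nabla v\|_2=1$, and let $\vf=\vf(v)$. Then $\vf-\Pi_{[0.9,1.1]}\vf$ is negligible, and
\[
\|\nabla(v-f_0\Psi_0)\|_2\lesssim\delta,\qquad\rho\|\nabla f_0\|\ge c .
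\]
Along any admissible family passing through $(\e,\va_\e)$,
\begin{equation}\label{HF}
-\int_\Omega(\pa_\tau P)v^2=2\int_K(\pa_\tau\log\mu)\,\mu^2|\nabla f_0|^2+\cO(\delta+\|\pa_\tau q\|_{C^1}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $v$ is an eigenfunction, so that $\cM_\lambda\vf=0$. Lemma \ref{loc}(iii) disposes of the intervals $[0.4,0.9]$ and $[1.1,\infty)$. Then \eqref{split} and Lemma \ref{low} dispose of $[0,\frac12]$. The first claim follows for all $v\in V$, because $\dim V\le\e^{-C}$.

We have $\|Lv\|_2\le C\rho^n$. Hence $\|\cM\vf\|_{-1}+\|\nabla(v-\cP\vf)\|_2\le C\rho^n$. Test $\cM\vf$ with $\vf'$. By the first claim, Lemma \ref{garding} and \eqref{Q0}, we get $\|\vf'\|_1\lesssim\delta$. The function $f_0\Psi_0-\cP(f_0,0,0,0)$ belongs to $H^\perp$, and its norm is $\lesssim\delta$ by \eqref{Q0} and \eqref{coer}. This proves the bound on $v-f_0\Psi_0$. It follows that $\|f_0\|_1\ge c$, and the first claim gives $\rho\|\nabla f_0\|\ge c$.

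For \eqref{HF}, transport functions by the flow of $D_\tau=\pa_\tau+X$, and let $\dot Q$ be the derivative of the resulting quadratic forms. By \eqref{pot} and \eqref{hardy}, $\dot Q$ has norm $\lesssim1$ on $H_0^1$. On the one hand,
\[
\dot Q(v)=-\int(\pa_\tau P)v^2-2\int(Lv)\,Xv=-\int(\pa_\tau P)v^2+\cO(\rho^n).
\]
On the other hand $\dot Q(v)=\dot Q(f_0\Psi_0)+\cO(\delta)$. Keeping $f_0$ fixed and letting $\Psi_0$ vary with the family, we have
\[
\dot Q(f_0\Psi_0)=\frac d{d\tau}Q(f_0\Psi_0)-2Q(f_0\Psi_0,f_0D_\tau\Psi_0).
\]
The last term is $\cO(\delta)$, as one sees by replacing $f_0\Psi_0$ with $v$. Differentiating \eqref{Q00} now gives \eqref{HF}.
\end{proof}

For the family $\va_\e$ with $\tau=\log\e$, we have $\pa_\tau\log\mu=\frac{N-1}{N-2}+\cO(\delta)$ and $\pa_\tau q=\cO(\delta)$. So Lemma \ref{modes} proves Proposition \ref{mono}. \qed

\section{The resonant modes on a curve: proof of Proposition \ref{res}}\label{s6}

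Let $k=1$, so that there is a single field $Y$, with lift $D$, and $A=-\hat Y^2$. Fix $v\in V$ with $\|\nabla v\|_2=1$. Define a section $\vg$ by
\[
\langle\vg,\vf\rangle=\int(g_v-\Pi_Vg_v)\,\cP\vf .
\]

\emph{Step 1. The quantities $\Pi_Vg_v$ and $\Pi_{[1/4,9/4]}\vg$ are negligible.}
The flow of $D$ preserves the function $t'$ and the measure $d\mathfrak m=|Y|^{-1}dy\,d\bar x\,dt'$. Extend both smoothly outside the support of $D$, with $t'\simeq t$ and $d\mathfrak m\simeq dx$. Then $-i\rho D$ is self-adjoint in $L^2(\mathfrak m)$, and we call its spectral variable the frequency. For $\vartheta\in C_c^\infty(\R)$, the operator $\vartheta(-i\rho D)$ is a convolution along the orbits. It is bounded on $L^\infty$ and commutes with $t'$.

Let $\rho\hat Y\mathbf e=i\sigma\mathbf e$, with $\|\mathbf e\|=1$ and $|\sigma|\le2$. By Lemma \ref{loc}(i),
\[
\|(\rho D-i\sigma)^m\cP_\lambda\mathbf e\|_2\lesssim\rho^m\quad\text{for every }m .
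\]
So, up to a negligible error, $\cP_\lambda\mathbf e$ has its frequencies in any fixed neighbourhood of $\sigma$. Apply Lemma \ref{modes} to each eigenfunction in $V$. It follows that $v-\vartheta(-i\rho D)v$ is negligible in $L^2$, for a fixed $\vartheta$ supported within $\frac1{10}$ of $\{\pm1\}$.

Write $g_v\,dx=\mathfrak c\,t'^{-1}v^2\,d\mathfrak m$. By \eqref{quot}, $|D^m\mathfrak c|\le\e^{-C}$ for every $m$ and small $\e$, with $C$ independent of $m$. So, up to a negligible error in $L^\infty$, $\mathfrak c$ has its frequencies in $[-\frac1{10},\frac1{10}]$. Also $\|v/t'\|_\infty\le\e^{-C}$ by \eqref{crude}. We may thus replace the three factors $\mathfrak c,v,v$ by their frequency cut-offs, one at a time, with a negligible error in $L^2$.

Frequencies add under multiplication along each orbit. The resulting product therefore has its frequencies within $\frac3{10}$ of $\{0,\pm2\}$. It is orthogonal to every function with frequencies in $\pm[0.4,1.6]$. Up to negligible errors, these include the elements of $V$ and the functions $\cP\mathbf e$ with $\frac12\le|\sigma|\le\frac32$. There are at most $C/\rho$ independent such $\mathbf e$, so Step 1 follows.

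\medskip
\emph{Step 2. We have}
\begin{equation}\label{L4}
\int u^{p-3}v^4+\|\vg\|_{-1}^2\lesssim\delta/\e .
\end{equation}
Let $f=f_0(v)$ and $\psi=v-f\Psi_0$. Then $f_0(\psi)=0$ and $\|\nabla\psi\|_2\lesssim\delta$. By \eqref{Q0}, $|Q(f\Psi_0,\varphi\Psi_0)|\lesssim\delta^2\|\varphi\|_1$ for all $\varphi$. In view of \eqref{Q00}, this is an equation in arclength,
\[
-\rho^2(\mathfrak af')'-\mathfrak bf=g_0+\rho g_1',\qquad\|g_0\|+\|g_1\|\lesssim\delta^2,
\]
where $\mathfrak a,\mathfrak b\simeq1$ have bounded derivatives. The function $E=\mathfrak a^{-1}(\rho\mathfrak af'+g_1)^2+\mathfrak bf^2$ satisfies
\[
\int_KE\le C,\qquad|E'|\le CE+C\rho^{-1}E^{1/2}(|g_0|+|g_1|).
\]
Hence $\|f\|_\infty^2\lesssim1+\delta^2/\rho\le2\delta/\e$.

On a ball of radius $cr$ about a point $x$, it follows that
\[
\int v^2/r^2\lesssim\delta^2+r\|f\|_\infty^2\lesssim r\delta/\e .
\]
By \eqref{crude}, $|Lv|\le C\rho^{n/2}\le CW/r^2$. Since $r^2P\le C$, local estimates give
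\[
|v|\lesssim(\delta/\e)^{1/2}\rho^{-\gamma}s^{-\gamma}.
\]
Now use $v=G(Pv+Lv)$ and $P\lesssim s^{-2}r^{-2}$. Each application of Lemma \ref{green} improves a factor $s^{-a}$ to $s^{-\min(a+2,N-2)}$. A last application, with the weight $W$, gives $|v|+r|\nabla v|\lesssim(\delta/\e)^{1/2}W$.

By \eqref{u0}, $v^2\lesssim(\delta/\e)u^2$. As $\int Pv^2\le C$, this bounds the first term in \eqref{L4}. For the second, \eqref{hardy} gives $\|\vg\|_{-1}\le C\|rg_v\|_2$ up to a negligible term, and $r^2g_v^2\le Cu^{p-3}v^4$.

\medskip
\emph{Step 3. The lower bound for $\cQ$.}
Let $\vw=\vf(w_v)$. Then $\|\vw\|_1\le\e^{-C}$, $\cM\vw=\vg$, and
\[
\int g_vw_v=Q(w_v)\ge\langle\cM\vw,\vw\rangle=\langle\vg,\vw\rangle .
\]
In what follows we omit negligible terms. By Step 1 and Lemma \ref{loc}(iii), $\Pi_{[0.4,0.6]}\vw$ is negligible and $\|\Pi_{[2,\infty)}\vw\|_1\le C\|\vg\|_{-1}$. Put $\vf=\Pi_{[0,1/2]}\vw$. By \eqref{split}, $\cM\vf=\Pi_{[0,1/2]}\vg$. Using Step 1 once more, we get
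\begin{equation}\label{gw}
\int g_vw_v\ge\langle\cM\vf,\vf\rangle-C\|\vg\|_{-1}^2\ge\langle\cM\vf,\vf^\sharp\rangle-C\|\vg\|_{-1}\|f_0\|-C\|\vg\|_{-1}^2 .
\end{equation}

For $\vb=\cO(1)$, all derivatives of $\vk_\vb$ are bounded, so $\vk_\vb-\Pi_{[0,1/2]}\vk_\vb$ is negligible. By \eqref{k1}, for large $M$,
\[
\langle\vk_\vb,\vf\rangle=\int g_v\Psi_\vb+o(1)=\int\dot P\,v^2+o(1).
\]
By \eqref{HF}, this is $\cO(1)$ for every such $\vb$. For $\vb=\vb^1$ we have $\dot q=0$ and $\pa_\tau\log\mu=1$, so its absolute value is at least $c$. The second estimate in \eqref{k2} then yields $\e^{-1}\lesssim\|\vf\|_*^2$.

Combining \eqref{gw} with \eqref{lowe} and \eqref{L4}, we obtain
\[
\cQ(v)\ge c\|\vf\|_*^2-\cO(\delta/\e).
\]
Since $\delta$ is a positive power of $\e$, the first term dominates. Thus $\e^{-1}\lesssim\cQ(v)$, and in particular $\cQ(v)\ge1$. \qed

\section{Appendix: proof of \eqref{proj}}

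Put $e(u)=\frac12|\nabla u|^2-\frac1{p+1}u^{p+1}$. For a vector field $X$ and a function $f$, integration by parts gives the Pohozaev identity
\begin{align*}
\int_\Omega S(u)(Xu+fu)={}&\int_\Omega e(u)\dv X-\nabla X(\nabla u,\nabla u)+f(u^{p+1}-|\nabla u|^2)-u\nabla f\cdot\nabla u\\
&-\frac12\int_{\pa\Omega}|\nabla u|^2X\cdot\nu .
\end{align*}
By \eqref{core} and \eqref{int}, both $[\chi_0|\nabla u|^2]$ and $[\chi_0u^{p+1}]$ equal $\Sigma+\cO(\delta)$. Hence $[\chi_0e(u)]=\Sigma/N+\cO(\delta)$.

Let $[\,\cdot\,]_\pa$ denote integration over the fibres of $\pa\Omega$. Parametrize them by the component $z'$ of $z$ orthogonal to $\nu^\perp$. On $\pa\Omega$ we have $r\ge c\e$ and
\[
z\cdot\nu=-d+\cO_0(r^2),\qquad r^2=(d^2+|z'|^2)(1+\cO_0(r+\delta)).
\]
The area element is $(1+\cO_0(r))\,dz'\,d\Gamma$. By \eqref{u0},
\[
\pa_\nu u=4\gamma\alpha_N\chi_0\,\mu^\gamma d\,r^{-N}+\cO_0((r+\delta)\omega/r).
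\]
Since $\rho^{N-2}\int_{c\e}^1(r+\delta)r^{-N}dr\le C\delta$, we conclude that
\[
\tfrac12[\chi_0|\nabla u|^2]_\pa=\kappa\mu^{N-2}d^{1-N}+\cO(\delta),\qquad\kappa=8\gamma^2\alpha_N^2\int_{\R^{N-1}}\frac{d\xi}{(1+|\xi|^2)^N}.
\]
We also have $\nabla u=\cO_0(W/r)$ and $[r^{j-2}W^2]_\pa\le C\e^j$ for $j=1,2$.

\emph{Translations.} Take $f=0$ and $X=\chi_0\eta(y)$, where $\eta$ is a section of $N\Gamma$. On $\Gamma$ we have $\dv X=-\vec H_\Gamma\cdot\eta$, and $\eta$ is constant along the fibres. By \eqref{lap}, the interior integrand equals $-\chi_0e(u)\vec H_\Gamma\cdot\eta$, plus terms linear in $(\eta,\nabla\eta)$ with coefficients $\cO_0(\omega^2/r)$. The fibre integrals of these coefficients are $\cO(\rho)$. Integrating by parts on $\Gamma$ and using that $\eta$ is arbitrary, we get
\[
E'=-\frac\Sigma N\vec H_\Gamma-\kappa\mu^{N-2}d^{1-N}\nu(q_0)+\cO(\delta).
\]
Since $\vec H_\Gamma=\vec H_\zeta+\cO(\e)$ and $\rho^{N-2}=\e^{N-1}$, this is the second formula in \eqref{proj}.

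\emph{Dilations.} Take $X=\chi_0\varphi(y)z$ and $f=\gamma\chi_0\varphi(y)$. The terms in $|\nabla u|^2$ cancel, because $\frac N2-1-\gamma=0$. Up to errors of the same kind as before, the interior integrand is
\[
\chi_0\varphi\Big(\gamma-\frac N{p+1}\Big)u^{p+1},\qquad\text{where}\quad\gamma-\frac N{p+1}=-\frac{\gamma^2\e}N+O(\e^2).
\]
Therefore $\e E_1=-\e\gamma^2\Sigma/N+\kappa(\mu/d)^{N-2}+\cO(\rho)$. Dividing by $\e$ gives the first formula in \eqref{proj}. \qed

\end{document}
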